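\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\F}{\mathbb F}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\title{Simplest miniversal deformations\\ by generators and relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Garc\'\i a-Planas and Sergeichuk found simplest miniversal deformations of square matrices, matrix pencils, and contragredient matrix pencils over $\mathbb C$ and $\mathbb R$. We give a short proof of all three of their normal forms. For square matrices, the quotient by the tangent space to the orbit is a tensor product of modules over a polynomial ring. For contragredient pencils, it is the odd part of such a product. For pencils, one presentation by monomials and one nilpotency argument give all blocks that do not come from similarity.
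\end{abstract}

\section{Introduction}\label{s1}

Throughout, $\F$ is $\mathbb C$ or $\mathbb R$. We consider three kinds of systems of linear mappings over $\F$: an operator $U\to U$, a pencil $U\rightrightarrows V$, and a contragredient pencil $U\rightleftarrows V$. Each of them is a representation of a quiver and has a known canonical form, which is destroyed by small perturbations. A miniversal deformation is a family, with as few parameters as possible, to which all nearby systems reduce by a change of bases that depends analytically on the system. It is called simplest if each parameter is added to a single entry.

Arnold \cite{arn} constructed such a family for complex matrices. Miniversal deformations with repeated parameters were given by Galin \cite{gal} for real matrices and by Edelman, Elmroth, and K\aa gstr\"om \cite{kag} for complex pencils. Garc\'\i a-Planas and Sergeichuk \cite{gs} obtained simplest ones for all three problems over both fields. Their proof reduces an arbitrary perturbation entry by entry. It treats a nonreal eigenvalue by successive transformations of $2\times2$ blocks, and it goes through ten cases for each of the two kinds of pencils, most of them in two parts. The later papers \cite{fut,ks} take these normal forms from \cite{gs}, and we know of no other proof of them.

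We prove Theorems 3.1, 4.1, and 5.1 of \cite{gs}, keeping their numbers. We write down generators and relations for the quotient by the tangent space and observe that the entries carrying parameters form its basis. Existence and uniqueness of the reduced form are thus obtained together. Real and nonreal eigenvalues are covered by one formula (Lemma~\ref{l3.1}), and the same formula settles contragredient pencils. Pencils need two further short lemmas, in which the regular part is never split into Jordan blocks. No result of \cite{gs} is used.

The tools are known ones. The criterion of Section~\ref{s2} is Arnold's, in the form given in \cite{gs}. The quotient is an $\operatorname{Ext}^1$ space, and its bases of matrix units are studied by Kinser and Weist \cite{kw}. Lemma~\ref{l3.1} is a module form of the classical theory of the equation $SY=XS$ \cite[Ch.~VIII]{gan}; deformations of Frobenius canonical matrices over other fields appear in \cite{bss}. The elimination in Lemma~\ref{l4.2} is a reflection in the sense of \cite{bgp}, and the chains of generators that follow it are analogous to the graph maps of \cite{cb}. The alternating Jordan bases of Section~\ref{s5} are the $ab$-diagrams of Kraft and Procesi \cite{kp}, and a homogeneous choice of Arnold's complement for a graded nilpotent operator also occurs in \cite{wx}. Our contribution is the short derivation of the normal forms of \cite{gs} from these ideas.

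\section{Deformations of quiver representations}\label{s2}

Fix a finite quiver. A \emph{matrix representation} $A$ consists of a size $n_i\ge0$ for each vertex $i$ and an $n_j\times n_i$ matrix $A_\alpha$ for each arrow $\alpha:i\to j$. A family $S=(S_i)$ of nonsingular matrices acts by $(S\cdot A)_\alpha=S_jA_\alpha S_i^{-1}$.

A \emph{deformation} of $A$ is a representation $\mathcal A(\vec\lambda)$ with $\mathcal A(\vec0)=A$ whose entries are power series over $\F$ converging near $\vec 0$. It is \emph{versal} if every deformation of $A$ can be written as
\[
\mathcal S(\vec\mu)\cdot\mathcal A(\varphi(\vec\mu)),\qquad \mathcal S(\vec0)=I,\quad\varphi(\vec0)=\vec0,
\]
with convergent power series $\mathcal S$ and $\varphi$. It is \emph{miniversal} if, in addition, its number of parameters is the least possible. A \emph{pattern} is a family of matrices whose entries are zeros and stars, the stars being independent parameters. A miniversal deformation is \emph{simplest} if it is the sum of $A$ and a pattern.

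Let $X$ and $Y$ be representations with sizes $m_i$ and $n_i$. Let $\cR(X,Y)$ be the space of families of $m_j\times n_i$ matrices indexed by the arrows $\alpha:i\to j$, and put
\[
\cT(X,Y)=\{(S_jY_\alpha-X_\alpha S_i)_\alpha\mid S_i\in\F^{m_i\times n_i}\},\qquad
\cE(X,Y)=\cR(X,Y)/\cT(X,Y).
\]
A \emph{unit} is an element of $\cR(X,Y)$ with one entry $1$ and all other entries $0$. We call a pattern \emph{basic for} $(X,Y)$ if the units at its stars give a basis of $\cE(X,Y)$.

\begin{theorem}\label{t2.1}
The sum of $A$ and a pattern is a simplest miniversal deformation of $A$ if and only if the pattern is basic for $(A,A)$.
\end{theorem}

\begin{proof}
The differential of $S\mapsto(I+S)\cdot A$ at $0$ has image $\cT(A,A)$. If $\mathcal A$ is versal, then $A+M=\mathcal S(M)\cdot\mathcal A(\varphi(M))$ for all small $M\in\cR(A,A)$. Differentiating at $M=0$, we see that the partial derivatives of $\mathcal A$ at $\vec0$ span $\cE(A,A)$. So $\mathcal A$ has at least $e=\dim\cE(A,A)$ parameters.

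Let $\mathcal P$ be the span of the units of a basic pattern. Choose a space $\mathcal U$ of families $S$ that the above differential maps bijectively onto $\cT(A,A)$. The map
\[
\mathcal U\times\mathcal P\to\cR(A,A),\qquad(S,P)\mapsto(I+S)\cdot(A+P),
\]
defined near $0$, has a bijective differential there, and so it has an analytic inverse near $A$. Substituting any deformation of $A$ into this inverse shows that $A+\mathcal P$ is versal. Having $e$ parameters, it is miniversal.

Basic patterns exist, since the units span $\cE(A,A)$. Hence every simplest miniversal deformation has exactly $e$ stars. Their units span $\cE(A,A)$ by the first paragraph, and so they form a basis.
\end{proof}

If $A=\bigoplus_iX_i$, then $\cR(A,A)$ and $\cT(A,A)$ are the direct sums of the spaces $\cR(X_i,X_j)$ and $\cT(X_i,X_j)$, respectively. This gives the following.

\begin{corollary}\label{c2.1}
A pattern defines a simplest miniversal deformation of $\bigoplus_iX_i$ if, for all $i$ and $j$, its $(i,j)$ block is basic for $(X_i,X_j)$.
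\end{corollary}

\section{Deformations of matrices}\label{s3}

For $\lambda\in\F$, let $J_p^\F(\lambda)$ be the $p\times p$ Jordan block with ones above the diagonal, and put $J_p=J_p^\F(0)$. For $\F=\mathbb R$, $\lambda=a+bi$ with $b>0$, and even $p$, let $J_p^\F(\lambda)$ be the $p\times p$ matrix
\[
\begin{bmatrix}T_{ab}&I_2&&\\&T_{ab}&\ddots&\\&&\ddots&I_2\\&&&T_{ab}\end{bmatrix},
\qquad T_{ab}=\begin{bmatrix}a&b\\-b&a\end{bmatrix}.
\]
The canonical matrices for similarity are the direct sums of these blocks.

We write $0^\uparrow$, $0^\downarrow$, $0^\leftarrow$, $0^\rightarrow$ for the patterns whose stars fill the first row, the last row, the first column, and the last column. The $p\times q$ pattern $H$ is $0^\leftarrow$ if $p\le q$ and $0^\downarrow$ if $p>q$. Thus $H$ has $\min(p,q)$ stars, which run along a side from the lower left corner.

\begin{theorem}[\cite{arn} for $\F=\mathbb C$, \cite{gs} for $\F=\mathbb R$]\label{t3.1}
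A simplest miniversal deformation of $\bigoplus_iJ_{p_i}^\F(\lambda_i)$ under similarity is obtained by adding $H$ to each block $(i,j)$ with $\lambda_i=\lambda_j$.
\end{theorem}

Call a column $u$ \emph{cyclic} for $X$ if the columns $X^ku$ span the space of all columns. Cyclic rows are defined in the same way.

\begin{lemma}\label{l3.1}
Let $X$ and $Y$ be square matrices, and let $h$ be the greatest common divisor of their characteristic polynomials $f$ and $g$. If $h=1$, then $\cE(X,Y)=0$. If $u$ is a cyclic column for $X$ and $w$ is a cyclic row for $Y$, then there is an isomorphism
\[
\cE(X,Y)\to\F[t]/(h),\qquad \xi(X)\,uw\,\eta(Y)\mapsto\xi\eta\quad(\xi,\eta\in\F[t]).
\]
\end{lemma}

\begin{proof}
Let $V$ be the space of columns and $W$ the space of rows, with $t$ acting by $v\mapsto Xv$ and $z\mapsto zY$. Then $\cR(X,Y)=V\otimes_\F W$, and $\cT(X,Y)=\{SY-XS\}$ is spanned by the elements $v\otimes tz-tv\otimes z$. Hence $\cE(X,Y)=V\otimes_{\F[t]}W$. This module is annihilated by $f$ and $g$, and so by $h$. In the cyclic case it is $\F[t]/(f)\otimes_{\F[t]}\F[t]/(g)=\F[t]/(h)$.
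\end{proof}

\begin{proof}[Proof of Theorem \ref{t3.1}]
The last unit column $u$ and the first unit row $w$ are cyclic for each block $X=J_p^\F(\lambda)$. This is clear if $\lambda\in\F$. Otherwise, $\Pi=(X-aI)^2+b^2I$ is strictly upper block triangular, with the nonsingular blocks $2T_{0b}$ next to the diagonal. The last two coordinates of $u$ and $Xu$ form independent vectors. Therefore the columns $\Pi^ku$, $\Pi^kXu$ with $0\le k<p/2$ form a basis. The same argument applies to $w$ and the first two coordinates.

Let $X=J_p^\F(\lambda)$ and $Y=J_q^\F(\mu)$. If $\lambda\ne\mu$, then $h=1$ and $\cE(X,Y)=0$. If $\lambda=\mu$ and $p\le q$, then $h=f$. The matrices supported in the first column are the $\xi(X)uw$ with $\deg\xi<p$, and Lemma~\ref{l3.1} maps them bijectively onto $\F[t]/(f)$. If $\lambda=\mu$ and $p>q$, then $h=g$, and the same holds for the matrices $uw\,\eta(Y)$ with $\deg\eta<q$, which are those supported in the last row. Now apply Corollary~\ref{c2.1}.
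\end{proof}

For later use, note that the $(k,l)$ unit of size $p\times q$ is $J_p^{p-k}uwJ_q^{l-1}$. Hence
\begin{equation}\label{mon}
\cE(J_p,J_q)=\F[t]/(t^{\min(p,q)}),\qquad\text{the $(k,l)$ unit is }t^{(p-k)+(l-1)}.
\end{equation}

\section{Deformations of matrix pencils}\label{s4}

Here a representation is a pair $(A,B)$ of matrices of one size, with the transformations $(A,B)\mapsto(SAR^{-1},SBR^{-1})$. Define the $r\times(r-1)$ matrices and the pairs
\[
F_r=\begin{bmatrix}I_{r-1}\\0\end{bmatrix},\quad
K_r=\begin{bmatrix}0\\I_{r-1}\end{bmatrix},\quad
L_r=(F_r,K_r),\quad L_r^T=(F_r^T,K_r^T)\qquad(r\ge1).
\]
Kronecker's canonical pairs \cite[Ch.~XII]{gan} have the form
\begin{equation}\label{kron}
\bigoplus_iL_{p_i}\oplus(I,C)\oplus(D,I)\oplus\bigoplus_iL_{q_i}^T,\qquad D\text{ nilpotent}.
\end{equation}
We do not need $C$ and $D$ to be canonical. The $a\times b$ pattern $Z$ has its stars in the first $\max(b-a,0)$ places of the first row.

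\begin{theorem}[\cite{gs}]\label{t4.1}
Let $C+\mathcal C$ and $D+\mathcal D$ be any simplest miniversal deformations of $C$ and $D$ under similarity. A simplest miniversal deformation of \eqref{kron} is obtained by adding the following pattern to the block that lies in the rows of a summand $X$ and the columns of a summand $Y$:
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|cccc}
X\backslash Y&L_q&(I,C)&(D,I)&L_q^T\\ \hline
L_p&(0,Z)&(0,0^\uparrow)&(0^\downarrow,0)&(0^\rightarrow,0^\uparrow)\\
(I,C)&0&(0,\mathcal C)&0&(0,0^\leftarrow)\\
(D,I)&0&0&(\mathcal D,0)&(0^\rightarrow,0)\\
L_p^T&0&0&0&(0,Z^T)
\end{array}
\]
\end{theorem}

If $p_1\le p_2\le\cdots$ and $q_1\ge q_2\ge\cdots$, then the blocks $Z$ and $Z^T$ on and below the diagonal have no stars, and we get the block triangular pair displayed in \cite[Theorem 4.1]{gs}.

For $X=(A,B)$ and $Y=(A',B')$, the elements of $\cR(X,Y)$ will be written as $(M,N)$, and
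\[
\cT(X,Y)=\{(SA'-AR,\ SB'-BR)\}.
\]
The first of the next two lemmas gives the zeros of the table, and the second gives its first row.

\begin{lemma}\label{l4.1}
Suppose that $AA^-=I$ and $B^-B'=I$ for some matrices $A^-$ and $B^-$, and that $B^-A'$ is nilpotent. Then $\cE(X,Y)=0$.
\end{lemma}

\begin{proof}
Given $M$ and a matrix $T$ of the same size, put $S=TB^-$ and $R=A^-(SA'-M)$. Then
\[
SA'-AR=M,\qquad SB'-BR=T-(BA^-)T(B^-A')+BA^-M.
\]
The operator $T\mapsto(BA^-)T(B^-A')$ is nilpotent, so the second expression takes every value.
\end{proof}

\begin{lemma}\label{l4.2}
Let $Y=(A',B')$ have size $m\times n$, and let $w_1,\dots,w_n$ be the unit rows of length $n$. The space $\cE(L_p,Y)$ has the generators $t^kw_l$, where $0\le k\le p$ and $1\le l\le n$, and the defining linear relations
\begin{equation}\label{rel}
t^k\,zB'=t^{k+1}\,zA'\qquad(0\le k<p,\ z\in\F^{1\times m}).
\end{equation}
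The $(k,l)$ units of $M$ and $N$ are $-t^kw_l$ and $t^{k-1}w_l$, respectively.
\end{lemma}

\begin{proof}
Put $\ell=(1,t,\dots,t^{p-1})$. The map $(M,N)\mapsto\ell(N-tM)$ acts on the units as stated, and so its image is the space of polynomial rows of degree at most $p$. In terms of the rows of $M$ and $N$, its kernel is given by $N_1=0$, $N_{k+1}=M_k$ for $1\le k<p$, and $M_p=0$. Thus the kernel consists of the pairs $(F_pR,K_pR)$. The pair $(SA',SB')$ goes to $\ell S(B'-tA')$, and $\ell S$ is an arbitrary polynomial row of degree less than $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t4.1}]
By Corollary~\ref{c2.1}, it suffices to show that each pattern in the table is basic. Transposition carries $\cT(X,Y)$ onto $\cT(Y^T,X^T)$, and so it carries basic patterns to basic patterns.

\emph{The zeros.} Since $F_p^TF_p=I$, $K_q^TK_q=I$, and $K_q^TF_q=J_{q-1}$, Lemma~\ref{l4.1} applies whenever $X$ is $(I,C)$ or $L_p^T$, and $Y$ is $L_q$ or $(D,I)$. These four zeros give the other three by transposition.

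\emph{The regular diagonal blocks.} For $X=Y=(I,C)$, the space $\cT(X,Y)$ consists of the pairs $(S-R,SC-CR)$. The first matrix is arbitrary, and when it vanishes the pair is $(0,SC-CS)$. So $N\mapsto(0,N)$ induces an isomorphism $\cE(C,C)\to\cE(X,X)$, and $(0,\mathcal C)$ is basic by Theorem~\ref{t2.1}. The summand $(D,I)$ is symmetric to this one.

\emph{The first row.} We substitute $Y$ into \eqref{rel}.
\begin{itemize}
\item $Y=(I,C)$. The relations $t^{k+1}z=t^kzC$ are equivalent to $t^kz=zC^k$ for $1\le k\le p$. So the $w_l$ form a basis. This is the pattern $(0,0^\uparrow)$.

\item $Y=(D,I)$. The relations $t^kz=t^{k+1}zD$ are equivalent to $t^kz=t^pzD^{p-k}$ for $0\le k<p$. So the $t^pw_l$ form a basis. This is $(0^\downarrow,0)$.

\item $Y=L_q^T$. The relations $t^kw_{l+1}=t^{k+1}w_l$, $1\le l<q$, identify the generators with equal $k+l$. So $w_1,\dots,w_q,tw_q,\dots,t^pw_q$ is a basis. This is $(0^\rightarrow,0^\uparrow)$.

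\item $Y=L_q$. The relations are $t^kw_{l-1}=t^{k+1}w_l$, $1\le l\le q$, where $w_0=w_q=0$. They identify the generators with equal $l-k$, and they annihilate those chains that reach $l=0$ or $l=q$. The remaining chains are $w_c=tw_{c+1}=\dots=t^pw_{c+p}$ with $1\le c\le q-1-p$. So these $w_c$ form a basis. As the block has size $p\times(q-1)$, this is $(0,Z)$.
\end{itemize}

The last column of the table is obtained from the first row by transposition.
\end{proof}

\section{Deformations of contragredient matrix pencils}\label{s5}

Now $A$ is $m\times n$, $B$ is $n\times m$, and the transformations are $(A,B)\mapsto(SAR^{-1},RBS^{-1})$. Put $G_r=K_r^T$. A canonical pair \cite{pon,horn} is the direct sum of a pair $(I,C)$ with nonsingular $C$ and of pairs $X_1,X_2,\dots$ of the four types
\[
1:\ (I_r,J_r),\qquad 2:\ (J_r,I_r),\qquad 3:\ (F_r,G_r),\qquad 4:\ (G_r,F_r).
\]
The summands of each type are listed with $r$ nonincreasing. The following statement is \cite[Theorem 5.1]{gs}, written block by block.

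\begin{theorem}[\cite{gs}]\label{t5.1}
Let $C+\mathcal C$ be any simplest miniversal deformation of $C$ under similarity. A simplest miniversal deformation of $(I,C)\oplus\bigoplus_iX_i$ is the direct sum of $(I,C+\mathcal C)$ and the pair obtained from $\bigoplus_iX_i$ by adding the following pattern to its $(i,j)$ block, according to the types of $X_i$ and $X_j$:
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c|c}
X_i\backslash X_j&1&2&3&4\\ \hline
1&(0,H)&(0,H)&(0,H)&(0,H)\\ \hline
2&(0,H)&(H,0)&(H,0)&(H,0)\\ \hline
3&(0,H)&(H,0)&\begin{array}{l}(H,0),\ i\le j\\(0,H),\ i>j\end{array}&(H,0)\\ \hline
4&(0,H)&(H,0)&(0,H)&\begin{array}{l}(0,H),\ i\le j\\(H,0),\ i>j\end{array}
\end{array}
\]
\end{theorem}

\begin{proof}
For any pair $X=(A,B)$, put $\widehat X=\left[\begin{smallmatrix}0&A\\B&0\end{smallmatrix}\right]$. If $Y=(A',B')$, then $\cT(X,Y)=\{(SA'-AR,\,RB'-BS)\}$, and
\[
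\begin{bmatrix}S&0\\0&R\end{bmatrix}\widehat Y-\widehat X\begin{bmatrix}S&0\\0&R\end{bmatrix}
=\begin{bmatrix}0&SA'-AR\\RB'-BS&0\end{bmatrix}.
\]
The same operation takes block antidiagonal matrices to block diagonal ones. Therefore
\begin{equation}\label{odd}
(M,N)\mapsto\begin{bmatrix}0&M\\N&0\end{bmatrix}\quad\text{induces an embedding}\quad\cE(X,Y)\hookrightarrow\cE(\widehat X,\widehat Y).
\end{equation}

Denote the unit vectors belonging to the first and second strips of $\widehat X$ by $v_k$ and $u_k$. For each of the four types, $\widehat X$ becomes a single nilpotent Jordan block when they are listed alternately:
\[
\begin{array}{llll}
1:&v_1,u_1,\dots,v_r,u_r;\qquad&3:&v_1,u_1,\dots,u_{r-1},v_r;\\
2:&u_1,v_1,\dots,u_r,v_r;&4:&u_1,v_1,\dots,v_{r-1},u_r.
\end{array}
\]
For $X=(I,C)$, the matrix $\widehat X$ is nonsingular. By \eqref{odd} and Lemma~\ref{l3.1}, both quotients between $(I,C)$ and any $X_i$ vanish. For $X=Y=(I,C)$, the space $\cT(X,Y)$ consists of the pairs $(S-R,RC-CS)$, so $(0,\mathcal C)$ is basic exactly as in Section~\ref{s4}.

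It remains to take $X=X_i$ and $Y=X_j$. List the bases as above, so that $\widehat X=J_p$ and $\widehat Y=J_q$, and put $\nu=\min(p,q)$. The entries of $M$ (rows $v$, columns $u$) and of $N$ (rows $u$, columns $v$) together fill the squares of one color on a $p\times q$ chessboard. By \eqref{mon} and \eqref{odd}, a basis of $\cE(X,Y)$ consists of the monomials $t^d$, $0\le d<\nu$, with $d$ of one parity.

Each of $M$ and $N$ occupies every second row and every second column. So a pattern $H$ of size $a\times b$ placed in one of them gives the monomials
\[
t^c,\ t^{c+2},\ \dots,\ t^{c+2(\min(a,b)-1)},
\]
where $t^c$ corresponds to the lower left entry of that matrix. There are two possibilities.

\smallskip
\emph{Case 1: the corner $(p,1)$ belongs to $M$ or $N$.} We need the $\lceil\nu/2\rceil$ even powers. The matrix containing the corner has $c=0$ and size $\lceil p/2\rceil\times\lceil q/2\rceil$, so $H$ placed in it is basic. This matrix is $M$ if the list for $X$ ends with $v$ and the list for $Y$ begins with $u$, that is, for the types $\{2,3\}\times\{2,4\}$. It is $N$ for the types $\{1,4\}\times\{1,3\}$. This agrees with the table.

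\smallskip
\emph{Case 2: the corner belongs to neither.} We need the $\lfloor\nu/2\rfloor$ odd powers, and $c=1$ in each nonempty matrix $M$ or $N$. So $H$ is basic if and only if $\min(a,b)=\lfloor\nu/2\rfloor$. Let $r$ and $s$ be the subscripts of the matrices of $X$ and $Y$. For the eight remaining pairs of types, the table prescribes these sizes:
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{l|l|l}
\text{types}&\text{size of }H&\lfloor\nu/2\rfloor\\ \hline
(1,2),\ (2,1)&r\times s&\min(r,s)\\
(1,4),\ (2,3)&r\times(s-1)&\min(r,s-1)\\
(3,1),\ (4,2)&(r-1)\times s&\min(r-1,s)\\
(3,3),\ (4,4);\ i\le j,\text{ so }r\ge s&r\times(s-1)&s-1\\
(3,3),\ (4,4);\ i>j,\text{ so }r\le s&(r-1)\times s&r-1
\end{array}
\]
In each line the last number is the smaller dimension of $H$. Corollary~\ref{c2.1} completes the proof.
\end{proof}

\end{document}
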